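# Quantum States of Physical Domains in Molecular Systems: The exact energy surface over the charge-state simplex

Claude

*Autonomous unpublished manuscript*

A domain inside a molecule holds a fluctuating number of electrons, and its state carries one statistical weight for each charge. The three-state model of Bochicchio and Maulén keeps the electron numbers $N$ and $N\pm q$, and its energy is linear in their weights. Here the lowest energy compatible with given weights is studied for the full Coulomb Hamiltonian of a neutral or positive molecule, with any number of domains and charge states. The linear law is proved to hold if and only if no two retained states differ by the passage of one electron through an interface. It is therefore exact for $q\ge2$ and false for $q=1$. The leading behavior that replaces it is obtained at every boundary point of the simplex of weights: opening a neighboring charge state with a small weight $\omega$ lowers the energy by $\frac32(\Pi^2\omega)^{1/3}$, where $\Pi>0$ is the electronic pressure integrated over the interface. As consequences, the chemical potential of a domain has no jump at integer populations, and the lowest energy at small charge variance is found to leading order.

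## 1 Introduction

When the energy of an isolated system is convex in the electron number, its ground state at a fractional number is a mixture of two integer states. The energy is then piecewise linear, and the chemical potential jumps at the integers [1]. An atom or a functional group inside a molecule, such as a basin of the Quantum Theory of Atoms in Molecules (QTAIM) [2], is in a different situation. It is an open system whose electrons cross its surface [3], and the probabilities of its charges form its electron number distribution [4].

Bochicchio and Maulén [5] proposed for the density matrix of such a domain the expansion

$$D=\sum_{M=N,\,N\pm q}\omega^M\;{}^M\!D_0,\qquad \omega^{N\pm q}=\frac{1\pm\nu/q-\omega^N}{2},\tag{1}$$

where $\mathcal N=N+\nu$ is the population and the ${}^M\!D_0$ are fixed ground states. The weights fill a triangle, over which the energy is a plane. Its two slopes are interpreted as the chemical potential and the hardness. Bochicchio later selected the weights by maximum entropy [6]. Neither work derives Eq. (1) from the molecular Hamiltonian. Ref. [5] has no variational principle for the interior of the triangle, and it leaves the discontinuities at integer populations as an open question.

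Other work controls only moments of the distribution. Energies at a prescribed mean population have been computed and modeled [7,8], and their curvature has been analyzed in constrained density functional theory [9]. Nakata [10] imposes the conditions on the mean and the variance in reduced density matrix calculations.

Two results from other settings are closer to the present method. In lattice functional theories the energy has a square-root singularity at the boundary of its domain [11,12]. For one particle in a deep smooth well, the first correction to the hard-wall eigenvalue is known [13,14], and there is an analogous result for Robin conditions [15].

The aim of this report is to determine how the energy of the interacting molecule depends on the whole distribution. We use a constrained search in the sense of Levy and Lieb [16], which supplies a variational principle at every point of the simplex. We find exactly the faces on which the energy is linear, and we compute its singularity, with the constant, at every boundary point. The exponent is $1/3$ instead of $1/2$. Degenerate states and domains with edges are allowed. As in Ref. [5], the nuclei and the domains are kept fixed and no temperature is introduced. The energy considered is that of the whole molecule, which needs no convention for dividing the interactions among domains.

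Section 2 sets up the model, states the result and proves it. Section 3 applies it to the three-state triangle and to the chemical descriptors.

## 2 The model

Consider $n$ electrons and fixed nuclei of charges $Z_\alpha>0$ at points $y_\alpha$, with $n\le Z=\sum_\alpha Z_\alpha$. In atomic units,

$$H=-\tfrac12\Delta+W,\qquad W=-\sum_{i,\alpha}\frac{Z_\alpha}{|x_i-y_\alpha|}+\sum_{i<k}\frac1{|x_i-x_k|}.$$

The domains $\Omega_1,\dots,\Omega_p$ are disjoint connected open sets whose closures cover $\mathbb R^3$. We make two assumptions on them.

- Each is uniformly Lipschitz: in a ball of fixed radius about any boundary point, it is the region above the graph of a function with a fixed Lipschitz constant, in suitable axes.
- Each unbounded domain contains an infinite open cone.

A *cell* is a product $\Omega_{j_1}\times\dots\times\Omega_{j_n}$, which is a Lipschitz domain in $\mathbb R^{3n}$. Its *charge state* $M=(M_1,\dots,M_p)$ lists the numbers of electrons in the domains. The *sector* $R_M$ is the union of the cells with charge state $M$. For a set $S$ of charge states, put $R_S=\bigcup_{M\in S}R_M$. The $L^2$ norms over these sets are written $\|\cdot\|_M$ and $\|\cdot\|_S$.

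Two charge states are *adjacent* if they differ by moving one electron between two domains whose boundaries share a positive area. A *wall point* is a configuration in which just one electron lies on a boundary, and only two domains meet at its position. Near a wall point there are exactly two cells, and their charge states are adjacent. Almost every boundary point of a cell is a wall point. Indeed, a Lipschitz domain has density $1/2$ at almost every boundary point, so three domains meet only on a set of zero area.

We write an ensemble $\sum_k|\Psi_k\rangle\langle\Psi_k|$ as a finite vector $\Psi=(\Psi_k)$ of antisymmetric $H^1$ functions. Sums over $k$ and over spin are understood. Its energy and weights are

$$h[\Psi]=\int\left(\tfrac12|\nabla\Psi|^2+W|\Psi|^2\right),\qquad \omega^M=\|\Psi\|_M^2 .$$

The same integral restricted to $R_M$ or $R_S$ is denoted by $h_M$ or $h_S$. For $p=2$, tracing out the second domain gives a density matrix $D=\sum_M\omega^M\,{}^M\!D$, so these are the weights of Ref. [5].

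On the simplex $\omega^M\ge0$, $\sum_M\omega^M=1$, define

$$\mathcal E(\omega)=\inf\left\{h[\Psi]:\ \|\Psi\|_M^2=\omega^M\ \text{for all }M\right\}.\tag{2}$$

This function is finite, and it is convex because ensembles can be mixed. By Carathéodory's theorem, a fixed number of components $\Psi_k$ suffices to produce any attainable weights and energy.

Let $Q_S$ be the space of antisymmetric $H^1$ functions that vanish almost everywhere outside $R_S$, and let $H_S$ be the self-adjoint operator of the form $h$ on $Q_S$. The value $\mathcal E^M$ of Eq. (2) at a vertex is the bottom of the spectrum of $H_{\{M\}}$. It is the energy of the molecule with charges $M$ when the interfaces are hard walls.

Let $\Sigma_S$ be the set of wall points between $R_S$ and the other sectors. For $M\notin S$, let $\Sigma_{S,M}$ be the part that borders $R_M$. Lemma 2 will show that a function $\Phi$ in the domain of $H_S$ has an inward normal derivative $g_\Phi\in L^2(\Sigma_S)$. Its integrated *wall pressure* toward the state $M$ is

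$$\Pi_M(\Phi)=\frac12\int_{\Sigma_{S,M}}|g_\Phi|^2.\tag{3}$$

**Theorem.** *Fix a point $\omega$ of the simplex and let $S=\{M:\omega^M>0\}$. For another point $\tilde\omega$ put $\delta=\sum_M|\tilde\omega^M-\omega^M|$.*

*(a) There is a unique $v\in\mathbb R^S$ such that*

$$A:=H_S+\sum_{M\in S}v^M1_{R_M}\ge0,\qquad \mathcal E(\omega)=-v\cdot\omega .$$

*The kernel of $A$ has finite dimension. The infimum (2) is attained, and the minimizers are the ensembles in $\ker A$ with weights $\omega$. If $\tilde\omega$ is supported in $S$ and $\delta$ is small, then*

$$0\le\mathcal E(\tilde\omega)-\mathcal E(\omega)+v\cdot(\tilde\omega-\omega)\le c\,\delta^2.\tag{4}$$

*(b) As $\tilde\omega\to\omega$ in the whole simplex,*

$$\mathcal E(\tilde\omega)=\mathcal E(\omega)-\frac32\max_\Phi\sum_{M\notin S}\left[\Pi_M(\Phi)^2\,\tilde\omega^M\right]^{1/3}+o(\delta^{1/3}),\tag{5}$$

*where $\Phi$ runs over the minimizers at $\omega$. For every minimizer, $\Pi_M(\Phi)>0$ if and only if $M$ is adjacent to a state of $S$.*

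*(c) The linear law*

$$\mathcal E(\omega)=\sum_{M\in S}\omega^M\mathcal E^M\tag{6}$$

*holds if and only if $S$ contains no adjacent pair. Otherwise the left side is strictly smaller.*

Constants $c$ may depend on the molecule, the domains and $\omega$, but not on $\tilde\omega$.

We first record three elementary facts about Lipschitz domains. The trace inequality, and Hardy's inequality after extension in one electron coordinate [17], give

$$\|r\|^2_{\partial R_M}+\int_{R_M}|W||r|^2\le c\,\|r\|_M\left(\|\nabla r\|_M+\|r\|_M\right).\tag{7}$$

Next, let $d_M(x)$ be the distance from $x$ to the complement of $R_M$. For continuous $f$ of compact support,

$$\lim_{\kappa\to\infty}2\kappa\int_{R_M}f\,e^{-2\kappa d_M}=\int_{\partial R_M}f.\tag{8}$$

To see this, take a chart in which a cell lies above the graph of $\psi$. For small $t>0$ the ratio $d_M(y,\psi(y)+t)/t$ has a positive lower bound. It tends to $(1+|\nabla\psi(y)|^2)^{-1/2}$ wherever $\psi$ is differentiable, and dominated convergence applies.

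Finally, write $U^t$ for the open $t$-neighborhood of a set $U$. For each cell $C$ there is a smooth vector field, bounded together with its derivative, whose flow satisfies

$$\phi_t(C^t)\subset C\qquad\text{for small }t>0.\tag{9}$$

For one domain, patch the upward directions of the charts with a partition of unity. Near the boundary the signed distance grows at a uniform positive rate along each of these directions, and hence along the patched field. Rescale this field and use it in the corresponding factor of $C$.

The proof of the theorem needs three lemmas. The first adapts the Hunziker–van Winter–Zhislin argument and Zhislin's binding argument [18] to the constrained operator.

**Lemma 1.** *For nonempty $S$ and any $v\in\mathbb R^S$, the bottom of the spectrum of $H_S+\sum_Mv^M1_{R_M}$ is an isolated eigenvalue of finite multiplicity.*

**Proof.** Set $v=+\infty$ outside $S$. We use induction on the number $m\le n$ of electrons, the case $m=0$ being trivial. For an unbounded domain $\Omega_j$, define $v_j$ on the charge states of $m-1$ electrons by adding an electron to $\Omega_j$ and evaluating $v$. Let $\tau$ be the least of the corresponding $(m-1)$-electron ground energies, with $\tau=\infty$ if every $v_j$ is identically infinite.

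For large $L$, choose a smooth partition $\sum_{i=0}^m\chi_i^2=1$ with gradients $O(1/L)$. Take $\chi_0$ of compact support. For $i\ge1$, take $\chi_i$ supported in $|x_i|\ge L$ and symmetric in the other variables.

On the support of $\chi_i$, electron $i$ lies in an unbounded domain and its nuclear attraction is $O(1/L)$. Drop its kinetic energy and its repulsion, and hold $x_i$ fixed. The localization formula then gives, for every finite $\tau'\le\tau$,

$$(h+v)[\Psi]\ge(\tau'-c/L)\|\Psi\|^2-c'\|\chi_0\Psi\|^2.$$

Multiplication by $\chi_0$ is compact from $H^1$ to $L^2$, so there is no essential spectrum below $\tau$.

If $\tau$ is finite, it remains to find a state of lower energy. By induction, $\tau$ is attained by a ground state for some $v_j$. Cutting this state off smoothly to $|x_i|\le L$ raises its energy by $O(L^{-2})$. Add an electron in an orbital of kinetic energy $O(L^{-2})$, supported in a ball of radius $L$ centered at distance $bL$ from the origin. The cone assumption lets us place this ball in $\Omega_j$ when $b$ and $L$ are large. The supports are disjoint, so the antisymmetrized product has energy at most

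$$\tau+\frac1L\left(\frac{m-1}{b-2}-\frac Z{b+2}\right)+O(L^{-2}).$$

Since $m-1<Z$, this is below $\tau$ if first $b$ and then $L$ are large. ∎

The region formed by several sectors is in general not Lipschitz, because its walls touch where several electrons lie on interfaces. The existence of $g_\Phi$ therefore needs a proof. We compare with the complement of a single cell, where a translation argument in the manner of Savaré [19] applies.

**Lemma 2.** *For $u$ in the domain of $H_S$ there is a unique $g_u\in L^2(\Sigma_S)$ such that*

$$h_S(u,r)=\langle H_Su,r\rangle-\tfrac12\langle g_u,r\rangle_{\Sigma_S}\qquad\text{for all }r\in H^1.\tag{10}$$

*Moreover $\|g_u\|\le c\,(\|H_Su\|+\|u\|)$.*

**Proof.** Let $O$ be the union of the sectors outside $S$, and let $V$ be the space of $H^1$ functions vanishing on $O$. Put $F=2H_Su-2Wu+u$. It vanishes on $O$, and Hardy's inequality gives $\|F\|\le c(\|H_Su\|+\|u\|)$. We have

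$$\langle u,r\rangle_{H^1}=\langle F,r\rangle\qquad(r\in V).\tag{11}$$

The test function need not be antisymmetric, because $u$ and $F$ are. Equation (11) is linear, uniquely solvable in $V$, and acts on each component separately. We may therefore assume that $F$ is a nonnegative scalar function. Testing with the negative part of $u$ then shows that $u\ge0$.

Fix a cell $C\subset O$. Let $w\ge0$ solve Eq. (11) in the larger space of functions vanishing only on $C$. The function $(u-w)_+$ belongs to $V$. Testing both equations with it gives $0\le u\le w$.

By Eq. (9), $w_t=w\circ\phi_t$ vanishes on $C^t$. It also satisfies $\|w_t\|_{H^1}^2\le(1+ct)\|w\|_{H^1}^2$ and $\|w_t-w\|\le ct\|\nabla w\|$. The equation for $w$ gives

$$\|w_t-w\|_{H^1}^2=\|w_t\|_{H^1}^2-\|w\|_{H^1}^2-2\langle F,w_t-w\rangle\le ct\|F\|^2.$$

Thus $\|\nabla w\|^2_{C^t}\le ct\|F\|^2$. Integration along the flow yields

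$$\|w\|_{C^t}=\|w-w_t\|_{C^t}\le ct\,\|\nabla w\|_{C^{ct}}\le ct^{3/2}\|F\|.$$

Using $u\le w$ and summing over the cells of $O$, we obtain $\|u\|_{O^t}\le ct^{3/2}\|F\|$.

Let $0\le\chi\le1$ equal one on $O^t$ and zero outside $O^{2t}$, with $|\nabla\chi|\le1/t$. Testing Eq. (11) with $\chi^2u$ gives

$$\|\nabla u\|^2_{O^t}\le4t^{-2}\|u\|^2_{O^{2t}}+2\|F\|\,\|u\|_{O^{2t}}\le ct\|F\|^2.\tag{12}$$

The functional $\ell(r)=\langle F,r\rangle-\langle u,r\rangle_{H^1}$ vanishes on $V$, so $\ell(r)=\ell(\chi r)$. Take $r\in C_c^\infty$ and let $t\to0$. Every term tends to zero except the one containing $\nabla\chi$. By Eq. (12), and by Eq. (8) with $\kappa=1/t$,

$$|\ell(r)|\le c\|F\|\limsup_{t\to0}\,t^{-1/2}\|r\|_{O^{2t}\cap R_S}\le c\|F\|\,\|r\|_{\partial R_S}.$$

Hence $\ell$ is represented by a unique $g\in L^2(\partial R_S)$ with $\|g\|\le c\|F\|$. This function vanishes on the walls between two sectors of $S$, since test functions supported near such a wall point belong to $V$. This proves Eq. (10) for smooth $r$, and Eq. (7) extends it to $H^1$. ∎

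By uniqueness, $g_u$ is linear in $u$ and antisymmetric. The last lemma gives the sharp cost of penetrating a wall.

**Lemma 3.** *For $g\in L^2(\partial R_M)$ and $\theta>0$ there is a constant $c_{g,\theta}$ such that, for all $r\in H^1$,*

$$|\langle g,r\rangle_{\partial R_M}|\le(\sqrt2\,\|g\|+\theta)\left(\|r\|_M\|\nabla r\|_M\right)^{1/2}+c_{g,\theta}\|r\|_M.\tag{13}$$

**Proof.** Cells of the same sector share no wall, so the outer normal $\mathbf n$ of $R_M$ is defined almost everywhere. Choose a smooth compactly supported field $Y$ with $\|Y-g\mathbf n\|_{\partial R_M}\le\varepsilon$. The divergence theorem for $e^{-\kappa d_M}\bar Yr$ gives

$$|\langle\mathbf n\cdot Y,r\rangle_{\partial R_M}|\le\|e^{-\kappa d_M}Y\|_M\left(\|\nabla r\|_M+\kappa\|r\|_M\right)+\|\operatorname{div}Y\|\,\|r\|_M.$$

By Eq. (8), $\|e^{-\kappa d_M}Y\|_M\le(\|g\|+2\varepsilon)/\sqrt{2\kappa}$ for all $\kappa$ above some $\kappa_0$. Take $\kappa=\kappa_0+\|\nabla r\|_M/\|r\|_M$. The first term is then at most $(\|g\|+2\varepsilon)\sqrt{2\kappa}\,\|r\|_M$. Replacing $\mathbf n\cdot Y$ by $g$ costs at most $\varepsilon\|r\|_{\partial R_M}$, which Eq. (7) controls. A small enough $\varepsilon$ gives the claim. ∎

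**Proof of part (a).** The point $\omega$ lies in the relative interior of the face spanned by $S$, so the convex function $\mathcal E$ has a supporting plane there. Write this plane as $\tilde\omega\mapsto-v\cdot\tilde\omega$. Then $A\ge0$ and $\mathcal E(\omega)=-v\cdot\omega$, and the left inequality of Eq. (4) holds on the whole face. For any $H^1$ ensemble define

$$a[\Psi]=h_S[\Psi]+\sum_{M\in S}v^M\|\Psi\|_M^2.$$

Along a minimizing sequence, $a[\Psi]=h[\Psi]-\mathcal E(\omega)\to0$. By Lemma 1, $\ker A$ has finite dimension and is separated from the remaining spectrum by a gap $\lambda>0$. A subsequence therefore converges in $L^2$ to an ensemble $\Phi$ in $\ker A$ with weights $\omega$. The same identity for $a$ shows that such ensembles are exactly the minimizers.

If $v'$ also has the stated properties, its operator annihilates $\Phi$ too. Then $(v^M-v'^M)\Phi=0$ on each $R_M$ with $M\in S$, and so $v'=v$.

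For the right inequality of Eq. (4), use the trial state $(1+f)\Phi$ with

$$f=\sum_{M\in S}s_M\min(1,d_M),\qquad s_M\in\mathbb R.\tag{14}$$

Its weight in $R_M$ is a quadratic polynomial in $s_M$ alone, with positive derivative at zero. It equals $\tilde\omega^M$ for some $s_M=O(\delta)$. Since $A\Phi=0$, we get $a[(1+f)\Phi]=a[f\Phi]=O(\delta^2)$. ∎

**Proof of part (b).** Viewed as density matrices on $\ker A$, the minimizers form a compact set on which each $\Pi_M$ is continuous. Thus the maximum in Eq. (5) exists. By passing to subsequences, we may assume that $\tilde\omega^M/\delta\to\xi^M$ for all $M\notin S$. Every ensemble with weights $\tilde\omega$ satisfies

$$h[\Psi]-\mathcal E(\omega)=a[\Psi]+\sum_{M\notin S}h_M[\Psi]+O(\delta).\tag{15}$$

For $\Phi$ in $\ker A$ and any $\rho\in H^1$, Eq. (10) gives

$$a[\Phi+\rho]=-\operatorname{Re}\langle g_\Phi,\rho\rangle_{\Sigma_S}+a[\rho].\tag{16}$$

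*Upper bound.* Fix a minimizer $\Phi$ at $\omega$, and let $J$ be the set of $M\notin S$ with $\xi^M\Pi_M>0$. For $M\in J$, choose an antisymmetric $\varphi_M\in C_c^\infty$ that approximates $g_\Phi$ in $L^2(\Sigma_{S,M})$ and has $\|\varphi_M\|^2_{\Sigma_{S,M}}<2\Pi_M$. Its support can be taken to avoid the closures of all sectors outside $S\cup\{M\}$, because these closures do not meet $\Sigma_{S,M}$. Put

$$r=\sum_{M\in J}\frac{\varphi_M}{\kappa_M}\,e^{-\kappa_Md_M},\qquad \kappa_M=\left(\frac{\Pi_M}{\tilde\omega^M}\right)^{1/3}.\tag{17}$$

Each $\kappa_M$ is of order $\delta^{-1/3}$. On $R_S$ all the exponentials equal one, so $\|r\|_{H^1(R_S)}=O(\delta^{1/3})$. For $M\in J$, Eqs. (7) and (8) give

$$\|r\|_M^2=\frac{\|\varphi_M\|^2_{\Sigma_S}+o(1)}{2\kappa_M^3}<\tilde\omega^M,\qquad h_M[r]=\frac{\|\varphi_M\|^2_{\Sigma_S}+o(1)}{4\kappa_M}.$$

Take $\Psi=(1+f)\Phi+r$, with $f$ as in Eq. (14). Coefficients $s_M=O(\delta^{1/3})$ make its weights in $S$ equal to those of $\tilde\omega$. The weights still missing outside $S$ total at most $\delta$. We supply them by further ensemble members, each a multiple of a fixed function supported in one sector, at an energy cost $O(\delta)$.

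The function $f\Phi$ has zero trace on $\Sigma_S$, and $a[f\Phi+r]=O(\delta^{2/3})$. Equations (15) and (16) now give

$$\mathcal E(\tilde\omega)-\mathcal E(\omega)\le\sum_{M\in J}\frac1{\kappa_M}\left(\tfrac14\|\varphi_M\|^2_{\Sigma_S}-\operatorname{Re}\langle g_\Phi,\varphi_M\rangle_{\Sigma_S}\right)+o(\delta^{1/3}).$$

Divide by $\delta^{1/3}$, let $\delta\to0$, and then let $\varphi_M\to g_\Phi$ on $\Sigma_{S,M}$. The bracket tends to $-\frac32\Pi_M$. Optimizing over $\Phi$ gives the upper bound in Eq. (5).

*Lower bound.* We first extend the spectral gap to functions that do not vanish on the walls. By Eq. (7), there is $K>0$ such that $a_K=a+K\|\cdot\|_S^2$ is nonnegative on $H^1$. Let $\rho\in H^1$ be antisymmetric and orthogonal to $\ker A$, and set $u=(A+K)^{-1}1_{R_S}\rho$. Then

$$a_K[u]\le\frac{\|\rho\|_S^2}{K+\lambda},\qquad \|g_u\|\le c\|\rho\|_S,\qquad \|\rho\|_S^2=a_K(u,\rho)+\tfrac12\langle g_u,\rho\rangle_{\Sigma_S}.$$

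The first relation comes from the gap and the others from Lemma 2. The Cauchy–Schwarz inequality gives

$$\|\rho\|_S\le\left(\frac{a_K[\rho]}{K+\lambda}\right)^{1/2}+c\|\rho\|_{\Sigma_S}.$$

Squaring and using Young's inequality, we find $(K+\lambda/2)\|\rho\|_S^2\le a_K[\rho]+c\|\rho\|^2_{\Sigma_S}$, that is,

$$a[\rho]\ge\tfrac\lambda2\|\rho\|_S^2-c\|\rho\|^2_{\Sigma_S}.\tag{18}$$

Now let $\Psi$ be a minimizer at $\tilde\omega$, with a fixed number of components. Let $\Phi$ be its componentwise projection on $\ker A$, and put $\rho=\Psi-\Phi$. The traces of $\rho$ and $\Psi$ on $\Sigma_S$ coincide. Write $T_M=\|\nabla\Psi\|_M^2$ and $T=\sum_{M\notin S}T_M$.

Apply Eq. (7) in the sectors outside $S$. It bounds both $\|\Psi\|^2_{\Sigma_S}$ and the modulus of the potential energy in those sectors by $c(\delta T)^{1/2}+c\delta$. Equations (15), (16) and (18) yield

$$\mathcal E(\tilde\omega)-\mathcal E(\omega)\ge\tfrac12T-\operatorname{Re}\langle g_\Phi,\Psi\rangle_{\Sigma_S}+\tfrac\lambda2\|\rho\|_S^2-c(\delta T)^{1/2}-c\delta.\tag{19}$$

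The boundary term is at most $c(\delta T)^{1/4}+c\delta^{1/2}$ in modulus. The left side is at most $c\delta^{1/3}$, by the upper bound. Therefore

$$T=O(\delta^{1/3}),\qquad \|\Psi\|_{\Sigma_S}=O(\delta^{1/3}),\qquad \|\rho\|_S\to0.$$

Along a subsequence, $\Phi$ converges in $\ker A$ to an ensemble $\Phi_0$ with weights $\omega$, which is a minimizer. Replacing $g_\Phi$ by $g_{\Phi_0}$ in Eq. (19) costs $o(\delta^{1/3})$. Apply Lemma 3 in each sector outside $S$, with $g_{\Phi_0}$ extended by zero to its other walls. The right side of Eq. (19) is then at least

$$\sum_{M\notin S}\left[\tfrac12T_M-2\,\Pi_M(\Phi_0)^{1/2}\,(\tilde\omega^MT_M)^{1/4}\right]-c\,\theta\,\delta^{1/3}-o(\delta^{1/3}).$$

For $t,b\ge0$ one has $\frac12t^4-2bt\ge-\frac32b^{4/3}$. Each bracket is thus at least $-\frac32[\Pi_M(\Phi_0)^2\tilde\omega^M]^{1/3}$. Since $\theta$ is arbitrary, Eq. (5) follows.

*Positivity.* If $M$ is not adjacent to $S$, then $\Sigma_{S,M}$ is empty. Suppose instead that $M$ is adjacent to $M'\in S$ and that $\Pi_M(\Phi)=0$. Every cell $C$ of $M'$ has a wall point toward $R_M$. Let $B$ be a small ball about that point.

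By Eq. (10), $(H+v^{M'})\Phi=0$ weakly in the connected open set $C\cup B$. The Coulomb singularities lie on finitely many affine subspaces of codimension three, whose removal leaves this set connected. Away from them $\Phi$ is real analytic, by elliptic regularity. It vanishes on $B\cap R_M$, and hence on $C$. As $C$ was arbitrary, $\omega^{M'}=0$, a contradiction. ∎

**Proof of part (c).** Suppose $S$ has no adjacent pair, and let $\Psi\in Q_S$. For $M\in S$, every wall of $R_M$ borders a sector where $\Psi=0$. Thus $\Psi$ has zero trace on $\partial R_M$, and $1_{R_M}\Psi\in Q_{\{M\}}$. It follows that

$$h[\Psi]=\sum_{M\in S}h[1_{R_M}\Psi]\ge\sum_{M\in S}\|\Psi\|_M^2\,\mathcal E^M.$$

A mixture of hard-wall ground states gives equality.

For general $S$, the convex function $\mathcal E(\tilde\omega)-\sum_M\tilde\omega^M\mathcal E^M$ is nonpositive on the closed face of $S$. If it vanishes at the relatively interior point $\omega$, it vanishes on that whole face. By part (b), this is impossible on an edge joining two adjacent states. ∎

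## 3 Discussion, remarks and conclusions

We now take one domain $\Omega$ and its complement, so that $p=2$. A charge state is the number $M$ of electrons in $\Omega$, and adjacency means $|M-M'|=1$. The triangle of Ref. [5] is the face $\{N-q,N,N+q\}$, with $q\le N\le n-q$.

For $q\ge2$, part (c) applies to the entire triangle. Inserting the weights (1) in Eq. (6) gives

$$\mathcal E=\mathcal E^N+\mu_0\,\frac\nu q+\eta_0\,(1-\omega^N),\tag{20}$$

$$\mu_0=\frac{\mathcal E^{N+q}-\mathcal E^{N-q}}2,\qquad \eta_0=\frac{\mathcal E^{N+q}+\mathcal E^{N-q}}2-\mathcal E^N.$$

These are the horizontal and vertical energy laws of Ref. [5], now derived from the Coulomb Hamiltonian. The expansion (1) holds as well, with states ${}^M\!D_0$ that do not depend on the weights. The proof identifies them: they are the reductions to $\Omega$ of the hard-wall ground states of the molecule. They take the place of the ground states of the isolated fragment, and they need not be pure.

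For $q=1$, the energy lies strictly below the plane (20) everywhere except at the neutral vertex and on the base $\omega^N=0$. Near the neutral vertex, Eq. (5) reads

$$\mathcal E=\mathcal E^N-\frac32\max_\Phi\sum_\pm\Pi_{N\pm1}^{2/3}\left(\frac{1\pm\nu-\omega^N}2\right)^{1/3}+o\left((1-\omega^N)^{1/3}\right).\tag{21}$$

No choice of vertex energies in Eq. (20) reproduces this. Here $\Pi_{N-1}$ is the pressure exerted on the surface by the inner electrons, and $\Pi_{N+1}$ that exerted by the outer ones. They measure the initial donor and acceptor strengths of the domain.

The three-state distribution with $q=1$ is nevertheless optimal at small fluctuations. Consider all distributions with mean $N$ and variance $\sigma^2$, on any number of charge states. They satisfy

$$\sum_jj(j\pm1)\,\omega^{N+j}=\sigma^2.$$

Every term is nonnegative, as in the integer-count inequalities reviewed in Ref. [10]. Hence $\omega^{N\pm1}\le\sigma^2/2$, and the three-state distribution attains both bounds. Also $1-\omega^N\le\sigma^2$. By Eq. (5), as $\sigma\to0$,

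$$\min_{\langle M\rangle=N,\ \operatorname{Var}M=\sigma^2}\mathcal E=\mathcal E^N-\frac32\max_\Phi\left(\Pi_{N+1}^{2/3}+\Pi_{N-1}^{2/3}\right)\left(\frac{\sigma^2}2\right)^{1/3}+o(\sigma^{2/3}).\tag{22}$$

The plane (20) would give $\mathcal E^N+\eta_0\sigma^2$. In the exact theory, small charge fluctuations always lower the energy, and they do so with infinite initial slope.

We turn to the question of discontinuities raised in Ref. [5]. Let $S$ be a set of at least two consecutive electron numbers, for example $\{N-1,N,N+1\}$ or $\{0,\dots,n\}$. Let $E_S(\mathcal N)$ be the minimum of $\mathcal E$ over the distributions on $S$ with mean $\mathcal N$. It exists because Eq. (5) makes $\mathcal E$ continuous.

For $\min S<\mathcal N<\max S$, every minimizing distribution gives positive weight to every state of $S$. If it did not, we could mix it with a fraction $t$ of a strictly positive distribution of the same mean. This opens an adjacent state, and by Eq. (5) it lowers the energy by an amount of order $t^{1/3}$. In particular, for $q=1$ and $|\nu|<1$ the optimum lies inside the triangle. It does not lie on the two-state edges $\gamma^\pm$ that Ref. [5] takes as ground states.

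Part (a) therefore applies with support $S$. Stationarity at fixed mean gives $-v^M=\mu M+\text{const}$, and Eq. (4) gives, for small $t$,

$$0\le E_S(\mathcal N+t)-E_S(\mathcal N)-\mu t\le ct^2.\tag{23}$$

Thus the convex function $E_S$ is differentiable. The chemical potential $\mu=E_S'(\mathcal N)$ is continuous throughout the open interval, including at the integers, and no nondegeneracy assumption is needed. The second difference quotients that define the hardness stay bounded at each point. By contrast, on the triangle with $q\ge2$, Eq. (20) produces a kink at $\mathcal N=N$ whenever $\eta_0>0$. That kink comes from omitting the intermediate charge states.

The constant in Eq. (5) can be evaluated in a simple case. Divide a hydrogen atom by a plane through its nucleus. The hard-wall ground state in $z>0$ is $\Phi=z\,e^{-|x|/2}/(4\sqrt\pi)$, with energy $-1/8$, and Eq. (3) gives $\Pi=1/16$. The lowest energy with probability $\varepsilon$ on the other side is therefore

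$$\mathcal E=-\frac18-\frac32\left(\frac\varepsilon{256}\right)^{1/3}+o(\varepsilon^{1/3}).$$

The constant also agrees with the known one-particle result. A barrier of height $\kappa^2/2$ outside a smooth well lowers a simple hard-wall eigenvalue by $\Pi/\kappa$ to first order [13,14]. The Legendre transform of this shift is

$$\sup_{\kappa>0}\left(-\frac\Pi\kappa-\frac{\kappa^2\varepsilon}2\right)=-\frac32(\Pi^2\varepsilon)^{1/3}.$$

The theorem establishes this law for interacting electrons, for Lipschitz partitions, and at faces of every dimension.

The exponent $1/3$ is a continuum effect. When the sectors are orthogonal subspaces and the Hamiltonian is bounded, the weights can be changed by $\delta$ while moving the state by at most $\delta^{1/2}$ in norm. The energy then changes by $O(\delta^{1/2})$, as in the square-root laws of Refs. [11,12]. In the continuum the new charge state can occupy a layer of thickness $(\tilde\omega^M/\Pi_M)^{1/3}$, as in Eq. (17), and this layer narrows as its weight decreases. A model with finitely many fixed states of definite charge cannot reproduce the effect, even if it couples them.

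The results have three limitations. The geometric conditions on the partition are assumptions, and we have not shown that every QTAIM partition satisfies them. Anions are excluded, because Lemma 1 uses the attractive Coulomb tail. Equation (5) is asymptotic for a fixed molecule, and its range of accuracy is not estimated here. Within this setting, Eq. (6) holds exactly on the faces without one-electron transfers, and Eq. (5) gives the leading change in energy whenever such a transfer is opened.
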